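\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\OK{\mathcal{O}_K}

\title[Quintic and septic cyclic fields without the GRH]
{Norm-Euclidean quintic and septic cyclic fields without the GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{S:intro}

Write $\OK$ for the ring of integers of a number field $K$, and $N$ for the norm
from $K$ to $\Q$. The field is norm-Euclidean when each residue class modulo each
nonzero $\beta\in\OK$ contains an $\alpha$ with $|N(\alpha)|<|N(\beta)|$.
The quadratic fields with this property were listed in the early 1950s
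\cite{CD,BSD}, and Heilbronn \cite{H} showed that each prime degree admits only
finitely many cyclic examples. The cyclic cubic ones were determined by McGown
\cite{M2} under the Generalized Riemann Hypothesis (GRH), and unconditionally by
Bagger, Booker, Kerr, McGown, Starichkova, and Trudgian \cite{cubic}.

Lezowski and McGown \cite[Theorem~1.3]{LM} proved the next result under the GRH.
We give a simpler proof, which has no need of that hypothesis.

\begin{theorem}\label{T:main}
The norm-Euclidean cyclic fields of degree $5$ are exactly those of discriminant
$11^4$, $31^4$, $41^4$. The norm-Euclidean cyclic fields of degree $7$ are exactly
those of discriminant $29^6$, $43^6$.
\end{theorem}

The proof in \cite{LM} consists of a bound on the conductor and two finite machine
computations. The bound draws on GRH estimates of Bach \cite{Bach} and McGown
\cite{M2} for three different non-residues, on a five-part criterion from
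\cite{M1} and a refinement of it, and on separate character sum estimates for two
exceptional pairs of primes. Without the GRH, the best bounds so far were
$4.2\cdot10^{40}$ in degree $5$ and $2.3\cdot 10^{44}$ in degree $7$, obtained by
Bagger \cite{Bagger} with the Burgess method. We replace all of this by a short
argument giving the bound $10^{11}$. Its analytic inputs are the Cauchy--Schwarz
inequality and the classical estimates for $\sum 1/p$ and $\pi(x)$.

The simplification does not extend to the two computations. They are quoted from
\cite{LM} as Propositions~\ref{P:search} and~\ref{P:minima}, and we have neither
replaced nor repeated them. In particular, we have no new proof that the five
listed fields are norm-Euclidean. Nothing else from \cite{LM} is used.

At no extra cost, the argument removes the GRH from part of
\cite[Theorem~1.4]{LM}.

\begin{theorem}\label{T:none}
No cyclic field of degree $19$, $31$, $37$, $43$, or $47$ is norm-Euclidean.
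\end{theorem}

\section{Summary}\label{S:summary}

A cyclic field of odd prime degree $\ell$ and conductor $f$ has discriminant
$f^{\ell-1}$. Our work goes into the following unconditional bound.

\begin{proposition}\label{P:bound}
Let $K$ be a norm-Euclidean cyclic field of prime degree $\ell$ and conductor $f$.
Then $f<10^{11}$ if $\ell=5,7$, and $f<10^{13}$ if $11\leq\ell\leq47$.
\end{proposition}

Here are the two computations. Neither depends on the GRH.

\begin{proposition}[{\cite[Proposition~2.2]{LM}}]\label{P:search}
If a cyclic field of degree $\ell\in\{5,7,19,31,37,43,47\}$ and conductor
$f\leq10^{13}$ is norm-Euclidean, then $(\ell,f)$ is one of
$(5,11)$, $(5,31)$, $(5,41)$, $(7,29)$, $(7,43)$.
\end{proposition}

\begin{proposition}[{\cite[Proposition~2.3]{LM}}]\label{P:minima}
For these five fields, the Euclidean minimum
$\sup_{\xi\in K}\inf_{\gamma\in\OK}|N(\xi-\gamma)|$ equals
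$1/11$, $25/31$, $27/41$, $17/29$, $37/43$ respectively.
In particular, all five are norm-Euclidean.
\end{proposition}

The three propositions give Theorems~\ref{T:main} and~\ref{T:none} at once. For
Theorem~\ref{T:main} we need Proposition~\ref{P:search} only up to $10^{11}$, which
is slightly more than the $6\cdot10^{10}$ and $4\cdot10^{10}$ needed in \cite{LM}
under the GRH. In these two degrees the range $f\leq10^{10}$ was first covered in
\cite{M1}, and the field of conductor $11$ was first treated by Godwin \cite{G}.

The proof of Proposition~\ref{P:bound} runs as follows. If $K$ is norm-Euclidean,
each pair of inert primes $p,q$ produces an interval of length $f/(pq)$ on which
the character of $K$ almost omits one of its values. These are dilated Farey
intervals, so many of them are disjoint, and one second moment estimate limits
their number. It follows that inert primes are scarce up to a constant multiple
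of $\sqrt f$ (Section~\ref{S:small}). The same estimate shows that non-residues are
plentiful up to a larger multiple of $\sqrt f$ (Section~\ref{S:nonresidues}).
There are too few primes between the two points to reconcile these facts
(Section~\ref{S:bounds}).

The new step is to use many pairs of inert primes at once, where earlier work uses
one. The other ingredients are known. For a single pair, solutions of $f=py+qw$
are counted with character sums in \cite{HMT,AMPT}. Moments of short character
sums go back to Davenport and Erd\H{o}s \cite{DE}, and their use on disjoint
intervals near rational multiples of $f$ goes back to Burgess \cite{Bu}. Bagger
\cite{Bagger} also detects an omitted value through the moments of all powers of
the character. Section~\ref{S:nonresidues} is Vinogradov's trick, which was
applied to the cubic problem in \cite{cubic}.

\section{Heilbronn's Criterion and a character sum}\label{S:prelim}

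From now on, $K$ is a norm-Euclidean cyclic field of prime degree $\ell\geq5$ and
conductor $f$. We put
\[
  \lambda=\ell-1,\qquad Q=\frac{\sqrt f}{24\lambda},
\]
and we assume that $Q\geq2190$. A counterexample to Proposition~\ref{P:bound}
would satisfy this assumption.

Since $K$ has class number one and $f\neq\ell^2$, genus theory shows that $f$ is a
prime congruent to $1$ modulo $\ell$; see \cite[Section~2]{M1}. Fix a character
$\chi$ modulo $f$ of order $\ell$. A prime $p\neq f$ is inert in $K$ exactly when
$\chi(p)\neq1$. Let $q_1<q_2$ be the first two inert primes.

We need two classical lemmas, and include their proofs. The first is Heilbronn's
\cite{H}, and originates in work of Erd\H{o}s and Ko \cite{EK}.

\begin{lemma}[Heilbronn's Criterion]\label{L:heilbronn}
Let $f=a+b$ with positive integers $a,b$ and $\chi(a)=1$. If $p\mid a$ and
$q\mid b$ are inert primes, then $p^\ell\mid a$ or $q^\ell\mid b$.
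\end{lemma}

\begin{proof}
The prime $f$ is totally ramified. Let $\beta$ generate the prime ideal above it,
so that $|N(\beta)|=f$. Choose $n\in\Z$ with $n^\ell\equiv a\pmod f$, and then
$\alpha\equiv n\pmod\beta$ with $|N(\alpha)|<f$. All conjugates of $\alpha$ are
congruent to $n$ modulo $\beta$, so $N(\alpha)\equiv a\pmod f$. Hence $N(\alpha)$
is $a$ or $-b$. An inert prime dividing $N(\alpha)$ divides $\alpha$, and so its
$\ell$-th power divides $N(\alpha)$.
\end{proof}

\begin{lemma}[Vinogradov]\label{L:bilinear}
Let $\psi$ be a non-principal character modulo $f$, let $A,B\subseteq\Z/f\Z$, and
let $c_t\in\C$ with $|c_t|\leq1$. Then
\[
  \Bigl|\sum_{t\in A}c_t\sum_{k\in B}\psi(t+k)\Bigr|\leq\sqrt{f\,|A|\,|B|}\,.
\]
\end{lemma}

\begin{proof}
The sum of $\psi(t+k)\overline\psi(t+k')$ over all $t$ modulo $f$ is $f-1$ if
$k=k'$, and $-1$ otherwise. Therefore
$\sum_{t}|\sum_{k\in B}\psi(t+k)|^2=f|B|-|B|^2$. Now apply Cauchy--Schwarz.
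\end{proof}

\section{Small inert primes}\label{S:small}

Given distinct primes $p,q$, let $u,v$ be the integers with $vq-up=1$ and $0<u<q$.
The open interval
\[
  I(p,q)=\Bigl(\frac uq,\frac vp\Bigr)\subseteq(0,1)
\]
has length $1/(pq)$, and it determines the ordered pair $(p,q)$.

\begin{lemma}\label{L:disjoint}
The intervals $I(p,q)$ and $I(q,p)$ are disjoint. Also, for any $Y$, the intervals
$I(p,q)$ formed from distinct odd primes $p,q\in(Y/3,Y]$ are pairwise disjoint.
\end{lemma}

\begin{proof}
If two different open intervals meet, then one contains an endpoint of the other.
A fraction $r/s$ in $I(p,q)$ has $s=mp+nq$, where $m=rq-us$ and $n=vs-rp$ are
positive integers. Thus $s\neq p,q$, which proves the first claim. If $p,q,s$ are
odd and $p,q>Y/3$, then $m+n\geq3$ and so $s>Y$, which proves the second.
\end{proof}

\begin{lemma}\label{L:pairs}
Let $Z\leq Q^2$. Let $\mathcal F$ be a nonempty set of ordered pairs $(p,q)$ of
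distinct inert primes with $pq\leq Z$, whose intervals $I(p,q)$ are pairwise
disjoint. Then
\[
  S:=\sum_{(p,q)\in\mathcal F}\frac1{pq}\leq\kappa^2\,\frac{Z}{Q^2}
\]
with $\kappa=0.14$. If all the primes involved are at least $11$, one may take
$\kappa=0.084$.
\end{lemma}

\begin{proof}
Let $(p,q)\in\mathcal F$, and let $n$ be an integer with $n/f\in I(p,q)$. Then
\[
  f=p(qn-uf)+q(vf-pn).
\]
Both summands are positive, and the first is congruent to $pqn$ modulo $f$. If
$\chi(pqn)=1$, then Lemma~\ref{L:heilbronn} gives $p^{\lambda}\mid qn-uf$ or
$q^{\lambda}\mid vf-pn$. So the integers $n$ with $n/f\in I(p,q)$ and
$\chi(pqn)=1$ lie in the union of one class modulo $p^\lambda$ and one class
modulo $q^\lambda$.

Put $h=\lfloor f/(2Z)\rfloor$. Then $h\geq288\lambda^2$, whence $h>0.999f/(2Z)$ and
$2\ell/h<0.0022$. Let $A$ be the set of integers $t$ for which
$t/f,\dots,(t+h-1)/f$ all lie in a single $I(p,q)$ with $(p,q)\in\mathcal F$.
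Each pair contributes at least $f/(pq)-h\geq f/(2pq)$ elements. By disjointness,
\[
  |A|\geq fS/2.
\]

For $t\in A$ belonging to the pair $(p,q)$, put $c_t=\chi(pq)$. Let $n_t$ count the
$k$ with $0\leq k<h$ and $c_t\chi(t+k)=1$. By the first paragraph,
$n_t\leq hp^{-\lambda}+hq^{-\lambda}+2$. Since $\ell p^{-\lambda}\leq5p^{-4}$, and
likewise for $q$, we obtain
\[
  \sum_{j=1}^{\lambda}c_t^{\,j}\sum_{k=0}^{h-1}\chi^j(t+k)
  =\ell n_t-h
  \leq-h\Bigl(1-\frac5{p^4}-\frac5{q^4}-0.0022\Bigr)\leq-\eta h.
\]
Here $\eta=0.62$ in general, and $\eta=0.997$ if all the primes are at least $11$.
Sum over $t\in A$ and apply Lemma~\ref{L:bilinear} to each $\chi^j$. This gives
$\eta h|A|\leq\lambda\sqrt{f|A|h}$, and hence
\[
  S\leq\frac{2|A|}{f}\leq\frac{2\lambda^2}{\eta^2h}
  \leq\frac{1}{0.999\cdot144\,\eta^2}\cdot\frac{Z}{Q^2}
  \leq\kappa^2\,\frac Z{Q^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:small}
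If $q_2\leq Q$, then
\[
  \sum_{\substack{p\leq Q\\ p\text{ inert}}}\frac1p<0.146.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{L:disjoint} allows us to apply Lemma~\ref{L:pairs} to
$\mathcal F=\{(q_1,q_2),(q_2,q_1)\}$ with $Z=q_1q_2$. We get
$q_1q_2\geq\sqrt2\,Q/\kappa$. Taking $\kappa=0.14$ shows that $q_1>10$, so we may
use $\kappa=0.084$ from now on. Thus $q_1q_2>16.8\,Q$, which implies
\begin{equation}\label{E:q1}
  \frac1{q_1}<0.06\,\frac{q_2}Q,\qquad q_2>\sqrt{16.8\,Q}>191.
\end{equation}

Let $Q_i=Q/3^i$, and let $P_i$ be the set of inert primes other than $q_1$ in
$(Q_{i+1},Q_i]$. Suppose $P_i$ is nonempty, with least element $p_i$, and put
$s_i=\sum_{p\in P_i}1/p$. Lemmas~\ref{L:disjoint} and~\ref{L:pairs}, with
$Z=Q_i^2$, give
\[
  \Bigl(s_i-\frac1{p_i}\Bigr)^2\leq s_i\Bigl(s_i-\frac1{p_i}\Bigr)
  \leq\sum_{\substack{p,q\in P_i\\p\neq q}}\frac1{pq}\leq\frac{\kappa^2}{9^i}.
\]
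Hence $s_i\leq\kappa3^{-i}+1/p_i$.

Define $m$ by $q_2\in P_m$, so that $P_i$ is empty for $i>m$. Then $p_m=q_2$, while
$p_i>Q_{i+1}\geq3^{m-1-i}q_2$ for $i<m$. So the terms $1/p_i$ add up to at most
$2.5/q_2$. As $3^{-m}\geq q_2/Q$, we also have
\[
  \sum_{i=0}^m\kappa3^{-i}=\frac\kappa2\,(3-3^{-m})\leq0.126-0.042\,\frac{q_2}Q.
\]
Adding the bound for $1/q_1$ in \eqref{E:q1}, we find that the sum to be estimated
is at most
\[
  0.126+0.018\,\frac{q_2}Q+\frac{2.5}{q_2}.
\]
This is a convex function of $q_2\in[191,Q]$. Because $Q\geq2190$, it is below
$0.146$ at both endpoints.
\end{proof}

\section{Character non-residues}\label{S:nonresidues}

We count integers with a triangular weight. For $x>0$, direct summation gives
\[
  T(x):=\sum_{0<|n|<x}\Bigl(1-\frac{|n|}x\Bigr)=x-1+\frac{g(x)}x,
  \qquad g(x)=\{x\}(1-\{x\}),
\]
where $\{x\}$ is the fractional part. In particular $x-1\leq T(x)\leq x$.
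Moreover, for every positive integer $q$,
\begin{align}
  T(x)&\leq x-0.82 &&(x\geq1),\label{E:T1}\\
  T(x)-T(x/q)&\leq(1-1/q)\,x &&(x>0).\label{E:T2}
\end{align}
Indeed, \eqref{E:T1} holds because $\theta(1-\theta)/(1+\theta)\leq3-2\sqrt2<0.18$
for $0\leq\theta\leq1$. Inequality \eqref{E:T2} says that $g(x)\leq q\,g(x/q)$.
This holds because $g$ is subadditive: it is an increasing concave function of the
distance from $x$ to $\Z$, and $g(0)=0$.

For an $\ell$-th root of unity $\zeta$, let $U_\zeta(x)$ be the part of the sum
$T(x)$ coming from those $n$ with $\chi(n)\neq\zeta$. The next lemma is a form of
the smoothed P\'olya--Vinogradov inequality; compare \cite{LPS}.

\begin{lemma}\label{L:PV}
For $0<x\leq f$ we have
$\bigl|U_\zeta(x)-\frac\lambda\ell T(x)\bigr|\leq\frac\lambda\ell\sqrt f$.
\end{lemma}

\begin{proof}
For $0<|n|<f$, the indicator of $\chi(n)\neq\zeta$ is
$\frac\lambda\ell-\frac1\ell\sum_{j=1}^\lambda\zeta^{-j}\chi^j(n)$. So it suffices to
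show that $|\sum_{|n|<x}(x-|n|)\psi(n)|\leq x\sqrt f$ for non-principal $\psi$.
When $x$ is an integer, the sum equals $\sum_{0\leq t,k<x}\psi(t-k)$, and
Lemma~\ref{L:bilinear} applies. Between consecutive integers the sum is linear in
$x$, so the bound persists.
\end{proof}

\begin{proposition}\label{P:many}
Let $\mu=\frac{11}{12}\cdot\frac\lambda\ell-10^{-6}$.
\begin{enumerate}
\item[(a)] If $X=48\sqrt f$, then
$\displaystyle\sum_{\substack{q_2\leq p\leq X\\ p\text{ inert}}}\frac1p>\mu$.
\item[(b)] If $X=12\sqrt f$, then
$\displaystyle\sum_{\substack{p\leq X\\ p\text{ inert}}}
\Bigl(\frac1p-\frac{0.82}X\Bigr)>\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\sqrt f>2\cdot10^5$, so $X<f$ in both parts.

(a) Let $\zeta=\overline\chi(q_1)$. In the sum $T(X)$, the non-residues prime to
$q_1$ have total weight $U_1(X)-U_\zeta(X/q_1)$. By Lemma~\ref{L:PV}, this is at least
\[
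  \frac\lambda\ell\Bigl((1-1/q_1)X-1-2\sqrt f\Bigr).
\]
Each such non-residue is divisible by an inert prime $p$ with $q_2\leq p\leq X$.
The multiples of $p$ that are prime to $q_1$ have total weight
$T(X/p)-T(X/(pq_1))$, which is at most $(1-1/q_1)X/p$ by \eqref{E:T2}. Compare the
two estimates and divide by $(1-1/q_1)X\geq24\sqrt f$.

(b) Every non-residue has an inert prime factor. Hence Lemma~\ref{L:PV} and
\eqref{E:T1} give
\[
  \frac\lambda\ell\bigl(X-1-\sqrt f\bigr)\leq U_1(X)
  \leq\sum_{\substack{p\leq X\\ p\text{ inert}}}T(X/p)
  \leq\sum_{\substack{p\leq X\\ p\text{ inert}}}\Bigl(\frac Xp-0.82\Bigr).
\]
Now divide by $X$.
\end{proof}

\section{Unconditional conductor bounds}\label{S:bounds}

We now prove Proposition~\ref{P:bound}. Rosser and Schoenfeld
\cite[Corollary~1 and Theorem~5]{RS} showed that $\pi(x)>x/\log x$ for $x\geq17$,
and that for a certain constant $B$,
\[
  \Bigl|\sum_{p\leq x}\frac1p-\log\log x-B\Bigr|<\frac1{2(\log x)^2}
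  \qquad(x\geq286).
\]
For $X>Q$ it follows that
\[
  \sum_{Q<p\leq X}\frac1p<R(X):=
  \log\frac{\log X}{\log Q}+\frac1{2(\log Q)^2}+\frac1{2(\log X)^2}.
\]

If $q_2>Q$, then Proposition~\ref{P:many}(a) gives
\[
  \mu<E_1:=R\bigl(48\sqrt f\bigr).
\]
If $q_2\leq Q$, we use Proposition~\ref{P:many}(b), with $X=12\sqrt f$. The primes
$p\leq Q$ contribute less than $0.146$ by Proposition~\ref{P:small}. All terms are
positive, so the others contribute at most $R(X)-0.82(\pi(X)-\pi(Q))/X$. As
$\pi(Q)/X\leq1/(288\lambda)<0.001$, we obtain
\[
  \mu<E_2:=R\bigl(12\sqrt f\bigr)-\frac{0.82}{\log(12\sqrt f)}+0.147.
\]
In either case,
\begin{equation}\label{E:final}
  \mu<\max\{E_1,E_2\}.
\end{equation}

For fixed $\ell$, both $E_1$ and $E_2$ decrease as $f$ grows. Indeed, the derivative
of $\log(\log X/\log Q)$ with respect to $\log\sqrt f$ is
\[
  -\frac{\log(X/Q)}{\log X\log Q}<-\frac1{(\log X)^2},
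\]
whereas the only increasing term, $-0.82/\log X$, has derivative $0.82/(\log X)^2$.
For fixed $f$, each of $E_1$, $E_2$, $\mu$ increases with $\ell$.

In each column of Table~\ref{Table:values}, we evaluate $E_1$ and $E_2$ at $f=f_0$
and the largest $\ell$, and we evaluate $\mu$ at the smallest $\ell$. The entries
show that \eqref{E:final} fails for every $f\geq f_0$. This proves
Proposition~\ref{P:bound}, and with it Theorems~\ref{T:main} and~\ref{T:none}.

\begin{table}[ht]
\centering
\begin{tabular}{llllll}
\toprule
$\ell$ & $5$ & $7$ & $11$--$23$ & $29$--$43$ & $47$\\
$f_0$ & $10^{11}$ & $10^{11}$ & $10^{13}$ & $10^{13}$ & $10^{13}$\\
\midrule
$E_1<$ & $0.724$ & $0.776$ & $0.781$ & $0.860$ & $0.871$\\
$E_2<$ & $0.729$ & $0.781$ & $0.805$ & $0.884$ & $0.895$\\
$\mu>$ & $0.733$ & $0.785$ & $0.833$ & $0.885$ & $0.897$\\
\bottomrule
\end{tabular}
\caption{The two sides of \eqref{E:final}}\label{Table:values}
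\end{table}

\end{document}
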